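\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\inend}{{\mathcal E}{\it nd}\,}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Extending semistable vector bundles from $\mathbb P^2$ to $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semistable rank 2 vector bundle on the complex projective plane is the restriction of a vector bundle on $\p3$ if and only if $c_1c_2$ is even. In rank at least 3, we prove that every semistable bundle with balanced generic splitting type extends to $\p3$. This applies to the general semistable bundle with any Chern classes, and to all exceptional bundles of rank at least 3.
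\end{abstract}

\maketitle

\section{Introduction}

Let $\p2\subset\p3$ be a fixed plane in complex projective space. We say that a vector bundle $V$ on $\p2$ \emph{extends} if it is the restriction of a vector bundle on $\p3$. We call $V$ \emph{balanced} if its restriction to some line, hence to a general line, is a sum of line bundles whose degrees differ by at most one. Stability and semistability of bundles always refer to the slope.

The problem of deciding which bundles extend from a hyperplane goes back to Schwarzenberger and Horrocks \cite{Ho}. For a rank 2 bundle on $\p2$, Schwarzenberger's congruence gives the necessary condition that $c_1c_2$ be even, see \cite[Chapter I, \S6]{OSS}. Barth and Van de Ven \cite{BV} showed that only split rank 2 bundles can be extended indefinitely. Stable rank 2 bundles on $\p2$ were described by Barth \cite{B1} for even $c_1$ and by Hulek \cite{Hu} for odd $c_1$, and one would like to know which of them survive the first step.

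For even $c_1$ the answer comes from gauge theory. Donaldson \cite{D} proved that every bundle on $\p2$ which is trivial on a line is the restriction of the bundle on $\p3$ attached to an instanton on $S^4$; see also \cite[Section 1]{FJ}. His argument uses the real structure of twistor space, and it needs triviality on a line. For $c_1=-1$, Hartshorne \cite{Ha} constructed stable bundles on $\p3$ for every even $c_2\ge2$, and the case $c_2=2$ is completely understood \cite{HS}. Ellia and Gruson \cite{EG} showed that, for $c_2\ge4$, some stable plane bundles never occur as the restriction of a stable bundle to a \emph{general} plane. To our knowledge, the extension problem for odd $c_1$ has remained open.

We solve it here: \emph{a semistable rank 2 bundle on $\p2$ extends if and only if $c_1c_2$ is even}, see Theorem \ref{rank 2} below. No genericity is assumed. We also prove in Theorem \ref{higher rank} that \emph{every balanced semistable bundle of rank at least 3 extends}, whatever its Chern classes. This covers a dense open set of every moduli space of such semistable bundles, all exceptional bundles of rank at least 3, and all stable rank 3 bundles with $c_1$ prime to 3, cf. Corollary \ref{examples}. Semistability cannot be dropped from Theorem \ref{rank 2}, by Remark \ref{unstable}. We do not treat unbalanced semistable bundles, which exist only in rank at least 3.

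To describe the method, suppose that $V$ is balanced on the line $L$. An elementary transformation along $L$ turns $V$ into a bundle $U$ which is trivial on $L$. We look for an extension of $U$ on which this transformation can be undone along a second plane through $L$. In Section \ref{pencils} this becomes the search for a nondegenerate critical point of a function on $GL(n)$. In Section \ref{induction} we find one by induction on $n$, and Section \ref{high} deduces the result in rank at least 3. In rank 2 the same procedure only gives a reflexive sheaf with $n$ singular points. In Section \ref{double} we make these points collide in pairs, and in Section \ref{two} we smooth the resulting singularities without changing the restriction to $\p2$.

\section{Pencils of ADHM data}\label{pencils}

Fix coordinates $(x_1:x_2:z:w)$ on $\p3$, and set $\Pi=\{w=0\}=\p2$, $\Pi'=\{z=0\}$ and $L=\Pi\cap\Pi'$.

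Let $H$ and $W$ be vector spaces of dimensions $n$ and $r$. A \emph{datum} is a quadruple $\bx=(B_1,B_2,i,j)$ with $B_k\in\End H$, $i:W\to H$ and $j:H\to W$. A subspace of $H$ is \emph{invariant} if it is preserved by $B_1$ and $B_2$. The datum is \emph{stable} if no proper invariant subspace contains $\im i$, \emph{costable} if no nonzero invariant subspace lies in $\ker j$, and \emph{regular} if it is both. It is an \emph{ADHM datum} if $\mu(\bx):=[B_1,B_2]+ij=0$.

The group $GL(H)$ acts on data, and $\psi\in\End H$ acts infinitesimally by $\psi\bx=([\psi,B_1],[\psi,B_2],\psi i,-j\psi)$. Given a second datum $\by=(C_1,C_2,i',j')$, put
\begin{align*}
\mu(\bx,\by)&=[B_1,C_2]+[C_1,B_2]+ij'+i'j,\\
\Omega(\bx,\by)&=\tr(B_1C_2-B_2C_1+ij'-i'j).
\end{align*}
The form $\Omega$ is $GL(H)$-invariant, and
\begin{equation}\label{moment}
\Omega(\psi\bx,\by)=\tr(\psi\,\mu(\bx,\by)),\qquad
\mu(\psi\bx,\by)+\mu(\bx,\psi\by)=[\psi,\mu(\bx,\by)].
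\end{equation}

Suppose that $(\tilde B_1,\tilde B_2,\tilde\imath,\tilde\jmath):=z\bx+w\by$ is a regular ADHM datum for all $(z,w)\ne(0,0)$. Then
\begin{equation}\label{monad}
H\otimes\calo(-1)\stackrel{\alpha}{\longrightarrow}(H\oplus H\oplus W)\otimes\calo
\stackrel{\beta}{\longrightarrow}H\otimes\calo(1),
\end{equation}
with $\alpha=(\tilde B_1-x_1,\tilde B_2-x_2,\tilde\jmath)^t$ and $\beta=(x_2-\tilde B_2,\tilde B_1-x_1,\tilde\imath)$, is a monad on $\p3$. Its cohomology is a vector bundle $E$ with $E|_L=W\otimes\calo_L$. This way of assembling a bundle on $\p3$ from two plane data is used in \cite{B2,D,FJ}. The bundle $E|_\Pi$ depends only on $\bx$, and $E|_{\Pi'}$ only on $\by$.

We use the following known facts, see \cite{D} and \cite[Chapter 2]{N}.
\begin{itemize}
\item[(F1)] The restriction of (\ref{monad}) to $\Pi$ gives an isomorphism between the variety of regular ADHM data modulo $GL(H)$ and the moduli space of bundles $U$ on $\Pi$ with $c_2(U)=n$ and a framing $U|_L\simeq W\otimes\calo_L$. In particular, $H^1(\inend U(-1))=\ker d\mu_\bx/(\End H)\bx$.
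\item[(F2)] Every bundle on $\Pi$ which is trivial on $L$ extends.
\item[(F3)] If $r=1$, then every stable ADHM datum has $j=0$.
\end{itemize}

From now on we fix a decomposition $W=W_1\oplus W_2$ into subspaces of dimensions $a,b\ge1$, and write $i=(I,i_2)$ and $j=(j_1,J)^t$. Thus $I:W_1\to H$ and $J:H\to W_2$, and the ADHM equation reads
\begin{equation}\label{adhm}
[B_1,B_2]+Ij_1+i_2J=0 .
\end{equation}
With $K:=\ker J$, it implies
\begin{equation}\label{comm}
[B_1,B_2](K)\subset\im I .
\end{equation}
Borrowing a term from linear systems theory, we call an ADHM datum \emph{minimal} if no proper invariant subspace contains $\im I$ and no nonzero invariant subspace lies in $K$. Minimal data are regular.

\begin{lemma}\label{minimal}
Let $V$ be a semistable bundle on $\Pi$ with $V|_L\simeq\calo_L^{a}\oplus\calo_L(-1)^{b}$. Then there is a minimal ADHM datum $\bx$, with associated framed bundle $U$, such that
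\begin{equation}\label{V}
V=\ker(U\to W_2\otimes\calo_L).
\end{equation}
If $a=b=1$, then $n=c_2(V)$.
\end{lemma}

\begin{proof}
Let $U$ be the kernel of $V(1)\to V(1)|_L\to\calo_L(1)^a$. Then $U/V\simeq\calo_L^b$, and $U|_L$ is an extension of $\calo_L^b$ by $\calo_L^a$. So $U$ has a framing for which (\ref{V}) holds, and (F1) provides a regular ADHM datum $\bx$. If $a=b=1$, then (\ref{V}) gives $c_2(U)=c_2(V)$.

Suppose that $S\subset H$ is invariant and that $W_S\subset W$ satisfies $i(W_S)\subset S$ and $j(S)\subset W_S$. The pair $(S,W_S)$ defines a subcomplex of the monad of $U$. The image of its middle cohomology is a subsheaf $U_S\subset U$ which is a subbundle near $L$ and restricts to $W_S\otimes\calo_L$. In particular, $\deg U_S=0$.

If $S\supset\im I$, then by (\ref{adhm}) we may take $W_S=W_1\oplus J(S)$. With $b'=\dim J(S)$, the sheaf $U_S\cap V$ has slope $-b'/(a+b')$. Semistability forces $b'=b$. Hence $S\supset\im i$, and $S=H$.

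If $S\subset K$, we may take $W_S=j_1(S)\subset W_1$. Then $U_S\subset V$. Since $V$ is semistable of negative slope, $W_S=0$. Hence $S\subset\ker j$, and $S=0$.
\end{proof}

A \emph{partner} of an ADHM datum $\bx$ is an ADHM datum $\by$ such that
\begin{itemize}
\item[(P1)] $\mu(\bx,\by)=0$;
\item[(P2)] the endomorphism $\psi\mapsto\mu(\psi\bx,\by)$ of $\End H$ is injective;
\item[(P3)] $z\bx+w\by$ is regular for all $(z,w)\ne(0,0)$.
\end{itemize}
By (P1) and (P3), a partner defines a bundle $E$ through (\ref{monad}). By (\ref{moment}), conditions (P1) and (P2) say that $1\in GL(H)$ is a nondegenerate critical point of the function $g\mapsto\Omega(g\bx,\by)$. Nondegenerate critical points persist under perturbation, and (P3) is an open condition. This proves the next statement.

\begin{lemma}\label{perturb}
If $\by$ is a partner of $\bx$, then every ADHM datum sufficiently close to $\by$ is $GL(H)$-conjugate to a partner of $\bx$.
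\end{lemma}

Condition (P2) also has a cohomological consequence.

\begin{lemma}\label{vanishing}
The bundle $E$ defined by $\bx$ and a partner $\by$ satisfies
$$H^1(\inend E(-2))=H^2(\inend E(-2))=0.$$
\end{lemma}

\begin{proof}
The two groups are Serre dual. Put $U=E|_\Pi$ and $U'=E|_{\Pi'}$. Both are trivial on $L$, so $\inend U(-1)$ and $\inend U'(-1)$ have no sections. The sequence
$$0\to\calo(-2)\stackrel{zw}{\longrightarrow}\cali_L\to\calo_\Pi(-1)\oplus\calo_{\Pi'}(-1)\to0$$
therefore identifies $H^1(\inend E(-2))$ with the kernel of
\begin{equation}\label{restr}
H^1(\inend E\otimes\cali_L)\to H^1(\inend U(-1))\oplus H^1(\inend U'(-1)).
\end{equation}
This map restricts first order deformations of the framed bundle $E$ to the two planes.

The sheaf $\inend E$ is quasi-isomorphic to the endomorphism complex of (\ref{monad}), whose term of degree $k$ is a sum of copies of $\calo(k)$, with $|k|\le2$. We have $H^1(\cali_L)=H^2(\cali_L(-1))=H^3(\cali_L(-2))=0$. So every class in $H^1(\inend E\otimes\cali_L)$ is represented by a pair $(\dot\alpha,\dot\beta)$, linear in $z,w$, with $\dot\beta\alpha+\beta\dot\alpha=0$. The terms of this equation involving $x_1,x_2$ show that $(\dot\alpha,\dot\beta)$ comes from a variation $(\dot\bx,\dot\by)$ of the two data. The remaining terms are the linearizations of $\mu(\bx)=\mu(\by)=\mu(\bx,\by)=0$.

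If the class lies in the kernel of (\ref{restr}), then $\dot\bx=\psi\bx$ and $\dot\by=\psi'\by$ by (F1). By (\ref{moment}),
$$0=\mu(\psi\bx,\by)+\mu(\bx,\psi'\by)=\mu((\psi-\psi')\bx,\by).$$
Now (P2) gives $\psi=\psi'$, so the deformation is trivial.
\end{proof}

\section{An inductive construction of partners}\label{induction}

We call an ADHM datum \emph{triangular} if it has the form
$$\by=(C_1,C_2,(0,P),(Q,0)^t),\qquad P:W_2\to H,\quad Q:H\to W_1,$$
and we then write $\by=\langle C_1,C_2,P,Q\rangle$. The ADHM equation for $\by$ says that $C_1$ and $C_2$ commute. The \emph{eigenvalues} of $\by$ are the joint eigenvalues of this pair. For triangular $\by$ one has
$$\mu(\bx,\by)=[B_1,C_2]+[C_1,B_2]+IQ+PJ.$$
Note that both $\mu(\bx,\by)$ and $\Omega(\bx,\by)$ depend on $\bx$ only through $(B_1,B_2,I,J)$.

The aim of this section is to show that every minimal datum has a triangular partner. Two symmetries will be used. The substitution $(B_1,B_2)\mapsto(B_1+\theta B_2,B_2)$, applied to all data at once, preserves every notion introduced so far. So does the transposition $\bx\mapsto(B_1^t,B_2^t,j^t,-i^t)$, taken with the decomposition $W^*=W_2^*\oplus W_1^*$. It exchanges stability with costability, and it exchanges the two halves of minimality.

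\subsection{Blocks}

Let $\bx$ be minimal, and write $A=B_1$ and $B=B_2$. Let $S_A$ be the smallest $A$-invariant subspace containing $\im I$, and $N_A$ the largest $A$-invariant subspace of $K$.

A \emph{block} for $\bx$ is a triangular datum $\by_0=\langle0,D,P,Q\rangle$ with the following properties, where $H_0=\im D$ and $\bar H=\ker D$:
\begin{itemize}
\item[(B1)] $H=H_0\oplus\bar H$, with $\im P\subset H_0\subset S_A$ and $N_A\subset\bar H\subset\ker Q$;
\item[(B2)] $\by_0$ is regular as a datum on $H_0$;
\item[(B3)] $\mu(\bx,\by_0)=0$, and the kernel of $\psi\mapsto\mu(\psi\bx,\by_0)$ is $\End\bar H$.
\end{itemize}

Let $\pi$ and $\pi_0$ be the projections onto $\bar H$ and $H_0$. The off-diagonal parts of the equation $[A,D]+IQ+PJ=0$ are
$$\pi A\pi_0=-\pi IQD^{-1},\qquad \pi_0A\pi=D^{-1}PJ\pi,$$
where $D^{-1}$ is the inverse on $H_0$, extended by zero. Substituting these in $\pi[A,B]\pi$ shows that
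$$\bar B_k=\pi B_k\pi,\quad \bar I=\pi I,\quad \bar J=J\pi,\quad
\bar\imath_2=\pi(i_2-BD^{-1}P),\quad \bar\jmath_1=(j_1-QD^{-1}B)\pi$$
define an ADHM datum $\bar\bx$ on $\bar H$. We call it the \emph{compression} of $\bx$.

\begin{proposition}\label{glue}
Let $\by_0$ be a block for the minimal datum $\bx$, and let $\bar\by=\langle\bar C_1,\bar C_2,\bar P,\bar Q\rangle$ be a triangular partner of $\bar\bx$, extended by zero to $H$. For small $\varepsilon\ne0$, the triangular datum $\by_\varepsilon=\by_0+\varepsilon\bar\by$ is conjugate to a partner of $\bx$.
\end{proposition}

\begin{proof}
Write the elements of $GL(H)$ near $1$ as $g=k\exp\eta$, with $k\in GL(\bar H)$ and $\eta$ in a complement to $\End\bar H$. Then $\Omega(g\bx,\by_\varepsilon)=\phi_0+\varepsilon\phi_1$, where $\phi_0=\Omega(g\bx,\by_0)$ and $\phi_1=\Omega(g\bx,\bar\by)$.

Since $GL(\bar H)$ fixes $\by_0$, the function $\phi_0$ depends only on $\eta$. It has a nondegenerate critical point at $\eta=0$, by (B3). The function $\phi_1(k,0)=\Omega(k\bar\bx,\bar\by)$ has a nondegenerate critical point at $k=1$. Hence the system
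$$\partial_\eta(\phi_0+\varepsilon\phi_1)=0,\qquad\partial_k\phi_1=0$$
has an invertible, block triangular Jacobian at $\varepsilon=0$, $g=1$. The implicit function theorem gives $g_\varepsilon\to1$ such that $\bx_\varepsilon:=g_\varepsilon\bx$ and $\by_\varepsilon$ satisfy (P1) and (P2) for small $\varepsilon\ne0$.

It remains to check (P3). The operator $D+\varepsilon\bar C_2$ has disjoint spectra on $H_0$ and $\bar H$, so its invariant subspaces split. Thus $\by_\varepsilon$ is regular. By transposition, it now suffices to show that $\bx_\varepsilon+\lambda\by_\varepsilon$ is stable for all $\lambda\in\CC$ when $\varepsilon$ is small.

Suppose not. Then there is a sequence of triples $(\varepsilon,\lambda,S)$ with $\varepsilon\to0$, where the proper subspace $S$ violates the stability of $\bx_\varepsilon+\lambda\by_\varepsilon$. We may assume that $S$ converges to a proper subspace $S_0$, and that $\lambda$ and $\lambda\varepsilon$ converge in $\p1$. Clearly $S_0\supset\im I$.

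If $\lambda$ has a finite limit $\lambda_0$, then $S_0$ is preserved by $A$ and $B+\lambda_0D$. It contains $S_A\supset\im D$, so it is preserved by $B$. This contradicts minimality.

So let $\lambda\to\infty$, and put $\nu=\lim\lambda\varepsilon$. Dividing by $\lambda$, we see that $S_0$ is $D$-invariant and contains $\im P$. By (B2), $S_0=H_0\oplus\bar S$ with $\bar S\subsetneq\bar H$. Since $S_0$ is transverse to $\bar H$, the subspaces $S\cap\bar H$ converge to $\bar S$.

Denote the components of $\bx_\varepsilon$ by a superscript $\varepsilon$. For $h\in S\cap\bar H$ we have $Dh=0$, so $(B_k^\varepsilon+\lambda\varepsilon\bar C_k)h\in S$. Therefore $\bar S$ is invariant for the datum $\bar\bx+\nu\bar\by$, which is to be read as $\bar\by$ if $\nu=\infty$. It also contains $\im\bar I$.

Finally, let $u\in W_2$. Choose $h=D^{-1}Pu+h'\in S$ with $h'\in\bar H$ and $h'\to0$. Then $S$ contains
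$$(i_2^\varepsilon+\lambda P+\lambda\varepsilon\bar P)u-(B^\varepsilon+\lambda D+\lambda\varepsilon\bar C_2)h
=i_2^\varepsilon u-B^\varepsilon h+\lambda\varepsilon(\bar Pu-\bar C_2h').$$
In the limit, $(\bar\imath_2+\nu\bar P)u\in\bar S$. So $\bar\bx+\nu\bar\by$ is not stable, contrary to (P3) for $\bar\by$.
\end{proof}

Our blocks are obtained as follows. Choose $u\in W_1$, $v\in W_2^*$, numbers $s_l$ outside the spectrum of $A$, and nonzero numbers $t_l$. Put $G_l=(A-s_l)^{-1}$, $e_l=G_lIu$, $f_l=vJG_l$, and
\begin{equation}\label{block}
D=\sum_lt_l\,e_l\otimes f_l,\qquad P=\sum_lt_l\,e_l\otimes v,\qquad Q=-\sum_lt_l\,u\otimes f_l.
\end{equation}
Since $[A,e_l\otimes f_l]=Iu\otimes f_l-e_l\otimes vJ$, we have $\mu(\bx,\by_0)=0$. If the matrix $(f_k(e_l))$ is invertible, then (B1) holds, with $H_0$ spanned by the $e_l$ and $\bar H=\bigcap\ker f_l$. By (\ref{moment}), the equation $\mu(\psi\bx,\by_0)=0$ is equivalent to $\mu(\bx,\psi\by_0)=0$, that is, to
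\begin{equation}\label{kernel}
\sum_lt_l\bigl((A-s_l)\psi e_l\otimes f_l+e_l\otimes f_l\psi(A-s_l)\bigr)=0 .
\end{equation}
So (B3) holds if (\ref{kernel}) forces $\psi e_l=0$ and $f_l\psi=0$ for all $l$.

\subsection{Blocks of size one}

We now let the direction vary, and put
$$A=A_\theta=B_1+\theta B_2,\qquad B=B_2,\qquad R_\theta(t)=J(A_\theta-t)^{-1}I.$$

\begin{lemma}\label{nonzero}
If $\bx$ is minimal and $n>0$, then $R_\theta\ne0$ for general $\theta$.
\end{lemma}

\begin{proof}
Suppose that $JA_\theta^kI=0$ for all $\theta$ and $k$. We show by induction on the length that $JMI=0$ for every word $M$ in $B_1,B_2$. By (\ref{adhm}), exchanging two adjacent distinct letters of $M$ changes $JMI$ by $\pm JM'(Ij_1+i_2J)M''I$, which vanishes by induction. So $JMI$ depends only on the number of occurrences of each letter. The sum of $JMI$ over all words with given numbers of occurrences is a coefficient of $JA_\theta^kI$. Hence $JMI=0$.

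The subspaces $\im MI$ span $H$, so $K=H$. This contradicts minimality.
\end{proof}

The next lemma ensures that a general compression is again minimal. Its second step differentiates a family of subspaces, as in the proof of the Grauert--M\"ulich theorem.

\begin{lemma}\label{no S}
Let $\bx$ be minimal with $n>0$, and let $f=vJ(A_\theta-s)^{-1}$ for general $\theta,s,v$. Then no proper subspace $S\subset H$ satisfies
\begin{equation}\label{bad}
\im I\subset S,\qquad A(S)\subset S,\qquad B(S\cap\ker f)\subset S.
\end{equation}
\end{lemma}

\begin{proof}
We only use minimality and (\ref{comm}), so we may assume that $J$ is surjective. The existence of $S$ is a constructible condition on $(\theta,s,v)$; suppose that it holds generically. Fix general $\theta$ and $s$, and put
$$\Phi=\{vJ(A-s)^{-1}\ |\ v\in W_2^*\}\subset H^*.$$
Then $\dim\Phi=b$. A general $f\in\Phi$ admits a proper subspace $S$ as in (\ref{bad}), and it satisfies $fI\ne0$ by Lemma \ref{nonzero}.

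\smallskip\noindent\emph{Step 1: $f$ vanishes on $S\cap K$.}
By (\ref{bad}) there is $c\in H/S$ such that $Bh\equiv f(h)c$ modulo $S$ for $h\in S$. Minimality gives $c\ne0$. For $h\in S\cap K$ we have $f(Ah)=sf(h)$, so (\ref{comm}) yields
$$0\equiv[A,B]h\equiv f(h)(A-s)c .$$
Since $A-s$ is invertible on $H/S$, we get $f(h)=0$.

\smallskip\noindent\emph{Step 2: one can choose $S$ so that $\dim J(S)$ is $1$ or $b$.}
In terms of $X=S^\perp\subset H^*$, conditions (\ref{bad}) read
\begin{equation}\label{bad dual}
XI=0,\qquad XA\subset X,\qquad XB\subset X+\CC f.
\end{equation}
Consider the pairs $(f,X)$ in which $X$ has the largest dimension allowed by (\ref{bad dual}) for that $f$. By generic smoothness, they contain a smooth locally closed subvariety which is submersive over $\Phi$ and on which $\Phi_0:=X\cap\Phi$ has constant dimension. Fix a general point $(f,X)$ of it, and lift each $g\in\Phi$, linearly in $g$, to a tangent vector at that point. The corresponding variation of $X$ is a linear map $\delta_g:X\to H^*/X$, and $\delta_g(\Phi_0)\subset(\Phi+X)/X$.

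For $\xi\in X$ write $\xi B=\xi'+\rho(\xi)f$ with $\xi'\in X$. Differentiating (\ref{bad dual}) gives $\delta_g(\xi)I=0$, $\delta_g(\xi A)=\delta_g(\xi)A$, and
\begin{equation}\label{derivative}
\delta_g(\xi)B\equiv\delta_g(\xi')+\rho(\xi)g\pmod{X+\CC f}.
\end{equation}
Since $fI\ne0$, a value of $\delta_g$ which is a multiple of $f$ must be zero. Let $X_g\supset X$ be the preimage of $\im\delta_g$. We claim that for $g\notin X+\CC f$:
\begin{itemize}
\item[(i)] $g\notin X_g+\CC f$;
\item[(ii)] $\delta_g$ is injective.
\end{itemize}
If (i) failed, then $X_g$ would satisfy (\ref{bad dual}) and be larger than $X$. For (ii), let $\delta_g(\xi)=0$. By (\ref{derivative}) and (i), $\rho(\xi)=0$, and then $\delta_g(\xi')=0$. So $\ker\delta_g$ is preserved by $A$ and $B$, and it annihilates $\im I$. It is zero by minimality.

Now suppose that $\Phi_0\ne0$ and $\Lambda:=\Phi_0+\CC f\ne\Phi$. Fix $0\ne\xi\in\Phi_0$, and identify $\Phi/\Lambda$ with a complement to $\Lambda$ in $\Phi$. Then $g\mapsto\delta_g(\xi)$ induces an endomorphism of $\Phi/\Lambda$. Let $g$ be an eigenvector. A nonzero eigenvalue contradicts (i), and a zero eigenvalue contradicts (ii). Hence $\dim\Phi_0$ is $0$ or $b-1$. As $(A-s)S=S$, we have $\dim\Phi_0=b-\dim J(S)$, and Step 2 follows.

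\smallskip\noindent\emph{Step 3: for general $\theta$ one can choose $S$ with $J(S)=W_2$.}
Suppose that $\dim J(S)=\dim J(S')=1$ for subspaces $S,S'$ belonging to two distinct values $\theta,\theta'$. By Step 1 there is a vector $\iota\in\im I$ outside $K$. Then $S=(S\cap K)\oplus\CC\iota$, and both $B_1$ and $B_2$ map $S\cap K$ into $S$. The same holds for $S'$. Moreover, $S+S'$ contains $A_\theta\iota$ and $A_{\theta'}\iota$. So $S+S'$ is invariant, hence equal to $H$, and $b=1$. Together with Step 2, this proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $S$ as in Step 3. By Step 1, $f|_S=v'J|_S$ for some $v'\in W_2^*$. We have $H/S\simeq K/(S\cap K)$, and applying $A$ and $B$ to representatives in $K$ defines endomorphisms $\hat A,\hat B$ of $H/S$. For $k\in K$, write $Ak=k_1+h$ with $k_1\in K$ and $h\in S$. Then, by (\ref{comm}),
$$[\hat A,\hat B]k\equiv[A,B]k+Bh\equiv f(h)c=(v'JAk)\,c .$$
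The vector $c$ generates $H/S$ under $\hat A$ and $\hat B$, because the preimage in $H$ of the subspace that it generates is invariant. By (F3), $v'JA$ vanishes on $K$. So $v'J(A-s)=v''J$ for some $v''$. Restricting this equality to $S$ gives $v''=v$. Therefore $f=v'J$ on all of $H$, and $f(K)=0$.

Since $f\in\Phi$ was general, $(A_\theta-s)^{-1}K\subset K$. This holds for general $\theta$, so $K$ is invariant, and $K=0$. But then $J(S)=W_2$ forces $S=H$, a contradiction.
\end{proof}

\begin{proposition}\label{simple}
Every minimal datum has a triangular partner with simple eigenvalues.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose general $\theta,s,u,v$, replace $B_1$ by $A=A_\theta$, and take a single term in (\ref{block}), so that $D=e\otimes f$. The rational function $vR_\theta u$ is nonzero and vanishes at infinity, so its first two derivatives are nonzero at $s$. With $G=(A-s)^{-1}$, this means that $f(e)\ne0$ and $fGe\ne0$. In particular, (B1) and (B2) hold.

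Equation (\ref{kernel}) gives $\psi e=\kappa Ge$ and $f\psi=-\kappa fG$ for some $\kappa\in\CC$. Computing $f\psi e$ in both ways yields $\kappa=0$. So we have a block.

If $\bar S\subsetneq\bar H$ is invariant for $\bar\bx$ and contains $\im\bar I$, then $S=\bar S\oplus\CC e$ satisfies (\ref{bad}), because $Ae=se+Iu$. Lemma \ref{no S}, applied to $\bx$ and to its transpose, thus shows that $\bar\bx$ is minimal. We conclude by induction and Proposition \ref{glue}.
\end{proof}

\section{Extension of bundles of rank at least three}\label{high}

Let $V$, $U$ and $\bx$ be as in Lemma \ref{minimal}. Let $\by=(C_1,C_2,i',j')$ be a partner of $\bx$ with $\im j'\subset W_1$, and let $E$ be the resulting bundle. On $\Pi'$, the $W_2$-component of $\alpha$ vanishes. So the projection $H\oplus H\oplus W\to W_2$ induces a map
\begin{equation}\label{phi}
\varphi:E\to W_2\otimes\calo_{\Pi'},
\end{equation}
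which restricts on $L$ to the projection $W\otimes\calo_L\to W_2\otimes\calo_L$. In particular, $\varphi$ is surjective near $\Pi$. Setting $F=\ker\varphi$, we get from (\ref{V}) that
\begin{equation}\label{F}
F|_\Pi\simeq V.
\end{equation}
If $\varphi$ is surjective everywhere, then $F$ is locally free.

\begin{theorem}\label{higher rank}
Every balanced semistable vector bundle of rank at least $3$ on $\p2$ extends to $\p3$.
\end{theorem}

\begin{proof}
After a twist and a choice of coordinates, either $V$ is trivial on $L$, and (F2) applies, or $V|_L\simeq\calo_L^a\oplus\calo_L(-1)^b$ with $a,b\ge1$. Replacing $V$ by $V^\vee(-1)$ exchanges $a$ and $b$, so we may assume that $a\ge2$.

Let $\langle C_1,C_2,P,Q\rangle$ be a partner of $\bx$ given by Proposition \ref{simple}. After a linear change of $x_1,x_2$, there is a basis $h_1,\dots,h_n$ of $H$ in which $C_1$ and $C_2$ are diagonal and the entries $c_k$ of $C_1$ are distinct. Since $a\ge2$, there are nonzero $p_k\in W_1^*$ with $p_k(Qh_k)=0$. Put $I'=\sum h_k\otimes p_k$. Let $C'$ be the matrix with zero diagonal and entries $C'_{kl}=-p_k(Qh_l)/(c_k-c_l)$ for $k\ne l$. Then $[C_1,C']+I'Q=0$, so
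$$\by=(C_1,\ C_2+\varepsilon C',\ (\varepsilon I',P),\ (Q,0)^t)$$
is an ADHM datum. By Lemma \ref{perturb}, it is conjugate to a partner of $\bx$ for small $\varepsilon\ne0$.

As all the $p_k$ are nonzero, $\im(C_1-x_1)+\im I'=H$ for every $x_1\in\CC$. So at every point of $\Pi'\setminus L$ the map $\beta$ is already surjective on $H\oplus H\oplus W_1$. This means that $\varphi$ is surjective. Hence $F$ is a vector bundle, and it extends $V$ by (\ref{F}).
\end{proof}

\begin{corollary}\label{examples}
The following vector bundles on $\p2$ extend to $\p3$:
\begin{itemize}
\item[(i)] the general semistable bundle of any rank $r\ge3$ and any Chern classes;
\item[(ii)] every exceptional bundle of rank at least $3$;
\item[(iii)] every stable bundle of rank $3$ with $c_1$ not divisible by $3$.
\end{itemize}
\end{corollary}

\begin{proof}
If $V$ is semistable, then $H^2(\inend V)=H^2(\inend V(-1))=0$ by Serre duality. So the deformations of $V$ are unobstructed and induce all deformations of $V|_L$. Thus a general deformation of $V$ is balanced. This proves (i). It also proves (ii), because exceptional bundles are stable and rigid \cite{DLP}.

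By Spindler's theorem \cite{Sp}, consecutive degrees in the generic splitting type of a semistable bundle differ by at most one. In rank $3$, the only unbalanced possibility is $(k+1,k,k-1)$. This proves (iii).
\end{proof}

\section{Partners with double eigenvalues}\label{double}

In this section $a=b=1$, so $I$ is a vector, $J$ is a covector, and $R_\theta$ is a scalar rational function. Let $\bx$ be minimal with $n>0$, and let $m\ge1$ be the degree of the denominator of $R_\theta$ for general $\theta$. We want to run the induction with blocks of size two.

\begin{lemma}\label{poles}
For general $\theta$ one has $\dim S_{A_\theta}=m$.
\end{lemma}

\begin{proof}
Clearly $\dim S_A\ge m$. We must show that the denominator $p$ of $R_\theta$ satisfies $p(A)I=0$.

Regard $t,\theta,z$ as variables, with $z$ small, and put
$$G=(A_\theta-t)^{-1},\qquad \Psi=1-zj(1-zB)^{-1}Gi,\qquad\partial=\partial_t+z\partial_\theta .$$
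We have $\partial G=G(1-zB)G$, and the ADHM equation gives $[G,B]=GijG$. Hence
$$\partial\Psi=-z\,\Psi\,jG^2i,\qquad
\det\Psi=\det\bigl((1-zB)^{-1}G\,(1-zB)\,G^{-1}\bigr)=1 .$$
The first identity is a form of the linear system of \cite{BZ}. The first column of $\Psi$ is $(\gamma^1,-z\gamma^2)^t$, where
$$\gamma=(\gamma^1,\gamma^2)=\bigl(1-zj_1(1-zB)^{-1}GI,\ \ J(1-zB)^{-1}GI\bigr).$$
It follows that
\begin{equation}\label{wronskian}
\gamma\wedge\partial\gamma=JG^2I=\partial_tR,\qquad\gamma|_{z=0}=(1,R).
\end{equation}

Work near a general value $\theta_0$. There the distinct eigenvalues $\lambda(\theta)$ of $A_\theta$ are holomorphic, and $R$ and $\partial_tR$ have constant order along each branch $\xi:=t-\lambda(\theta)=0$. Suppose that $\gamma$ has a pole of order $\nu>0$ along such a branch. Since $\partial\xi=1-z\lambda'(\theta)$ is a unit, there are local coordinates $(\xi,\eta,z)$, centered at the point $t=\lambda(\theta_0)$, $\theta=\theta_0$, $z=0$, in which $\partial$ is a unit multiple of $\partial_\xi$. Expand
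$$\tilde\gamma:=\xi^\nu\gamma=\sum_{l\ge0}\xi^l\gamma_l(\eta,z),\qquad\gamma_0\not\equiv0.$$
By (\ref{wronskian}), $\tilde\gamma\wedge\partial_\xi\tilde\gamma$ is $\xi^k$ times a unit, for some $k\ge0$. So the ratio of the two components of $\tilde\gamma$ is independent of $\xi$ modulo $\xi^{k+1}$. In other words, $\gamma_1,\dots,\gamma_k$ are meromorphic multiples of $\gamma_0$. The coefficient of $\xi^k$ in $\tilde\gamma\wedge\partial_\xi\tilde\gamma$ is then $(k+1)\gamma_0\wedge\gamma_{k+1}$. It is a unit, so $\gamma_0(0,0)\ne0$. By (\ref{wronskian}), $R_{\theta_0}$ has a pole of order $\nu$ at $\lambda(\theta_0)$.

We conclude that, for $\theta=\theta_0$, the function $p(t)\gamma$ has no poles in $t$. Put $h=p(A)I$. Expanding in $z$, and using that $p(t)G-p(A)G$ is a polynomial in $t$, we find that $jB^kGh$ is a polynomial in $t$ for all $k$. It vanishes at infinity, so $jB^kA^lh=0$ for all $k,l$. Since $[A,B]=-ij$, the span of the vectors $B^kA^lh$ is then invariant. It lies in $K$, so $h=0$.
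\end{proof}

\begin{lemma}\label{size two}
Suppose that $m\ge2$. After replacing $B_1$ by $A_\theta$ for a general $\theta$, there is a block for $\bx$ such that $\dim H_0=2$ and $D|_{H_0}$ has a double eigenvalue. If $m\ge3$, its compression is minimal.
\end{lemma}

\begin{proof}
Take two terms in (\ref{block}), with $u=v=1$. Put
$$R_{kl}=JG_kG_lI=f_k(e_l),\qquad R_{klp}=JG_kG_lG_pI,\qquad\Delta=R_{11}R_{22}-R_{12}^2 .$$
The discriminant of the characteristic polynomial of $D|_{H_0}$ is
$$d(t_1,t_2)=(t_1R_{11}+t_2R_{22})^2-4t_1t_2\Delta .$$
Write $s_1=s$, $s_2=s+h$ and $r_k=R^{(k)}(s)/k!$. Expanding $G_2=G_1+hG_1^2+h^2G_1^3+\cdots$, we obtain
\begin{align*}
\Delta&=h^2(r_1r_3-r_2^2)+O(h^3),\\
R_{111}R_{122}-R_{112}^2&=h^2(r_2r_4-r_3^2)+O(h^3),\\
d(-R_{122},R_{112})&=h^2r_1^2r_3^2+O(h^3).
\end{align*}
As $R\ne0$ and $R(\infty)=0$, no $r_k$ vanishes identically. The equations $r_1r_3=r_2^2$ and $r_2r_4=r_3^2$ say that $(R')^{-1/2}$, respectively $(R'')^{-1/3}$, is an affine function. Either one would give $R=c/(t-t_0)$, which is excluded by $m\ge2$. Hence, for general $s_1,s_2$, the three displayed quantities are nonzero, and so are all the $R_{kl}$ and $R_{klp}$.

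The quadratic form $d$ has discriminant $-16R_{12}^2\Delta\ne0$. So it has two distinct zeros in $\p1$, and both satisfy $t_1t_2\ne0$. Consider the linear forms
$$\Lambda_1=t_1R_{112}+t_2R_{122},\qquad
\Lambda_2=\Lambda_1-t_1\frac{R_{122}^2}{R_{222}}-t_2\frac{R_{112}^2}{R_{111}} .$$
By the third expansion, $\Lambda_1$ vanishes at neither zero of $d$. By the second, $\Lambda_2$ is not the zero form. We may therefore choose $(t_1,t_2)$ with $d=0$ and $\Lambda_1\Lambda_2\ne0$.

Condition (B1) holds because $\Delta\ne0$. Each of $P$ and $Q$ is an eigenvector of $D$ exactly when $t_1R_{11}+t_2R_{12}=t_1R_{12}+t_2R_{22}$. The difference of the two sides is $(s_1-s_2)\Lambda_1\ne0$. So (B2) holds.

If $\psi$ solves (\ref{kernel}), there are numbers $\kappa_{kl}$ with
$$t_l\,\psi e_l=\sum_k\kappa_{kl}G_le_k,\qquad t_k\,f_k\psi=-\sum_l\kappa_{kl}f_lG_k .$$
Computing $f_p\psi e_l$ in both ways gives
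$$\sum_k(t_p\kappa_{kl}+t_l\kappa_{pk})R_{plk}=0,\qquad p,l=1,2 .$$
The difference of the two equations with $p\ne l$ is $(\kappa_{12}-\kappa_{21})\Lambda_1=0$. The equations with $p=l$ then give $\kappa_{11}=-\kappa_{12}R_{112}/R_{111}$ and $\kappa_{22}=-\kappa_{12}R_{122}/R_{222}$. The remaining equation becomes $\kappa_{12}\Lambda_2=0$. So all the $\kappa_{kl}$ vanish, and (B3) holds.

Now let $m\ge3$. Then $J,f_1,f_2$ are linearly independent on $S_A$. Indeed, a relation would give a nonzero polynomial $\chi$ of degree at most $2$ with $J\chi(A)A^kI=0$ for all $k$, and $\chi R$ would be a polynomial.

Let $\bar S\supset\im\bar I$ be invariant for $\bar\bx$, and put $S=H_0\oplus\bar S$. Then $S$ is $A$-invariant and contains $I$. There are $c_1,c_2\in H/S$ such that $Bh\equiv f_1(h)c_1+f_2(h)c_2$ for $h\in S$. For $h\in S\cap K$, condition (\ref{comm}) gives
$$f_1(h)(A-s_1)c_1+f_2(h)(A-s_2)c_2=0 .$$
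Since $f_1,f_2$ are independent on $S\cap K$, we get $c_1=c_2=0$. So $S$ is invariant, and $S=H$. The other half of minimality follows by transposition.
\end{proof}

This leaves the case $m=2<n$, which we treat directly.

\begin{lemma}\label{exceptional}
If $m=2$ and $n\ge4$, then $n=4$, and $\bx$ has a triangular partner with two eigenvalues of multiplicity $2$.
\end{lemma}

\begin{proof}
The statement is unaffected by rescaling $W_1$ and $W_2$, by adding scalars to the $B_k$, and by linear changes of $(B_1,B_2)$, with $j$ multiplied by the determinant. We first find a normal form, allowing in addition the substitutions
\begin{equation}\label{subst}
B_k\mapsto B_k+c_kIJ,\qquad c_k\in\CC.
\end{equation}
These preserve minimality and (\ref{comm}).

Write $\iota=I$ and $A=\theta_1B_1+\theta_2B_2$. By Lemma \ref{poles}, the minimal polynomial of $\iota$ over $\CC(\theta_1,\theta_2)$ has degree $2$. It divides $\det(t-A)$, so $A^2\iota=\ell(\theta)A\iota+q(\theta)\iota$ for a linear form $\ell$ and a quadratic form $q$. Adding scalars to the $B_k$, we arrange that $\ell=0$. Put $p_k=B_k\iota$ and $p_3=\frac12[B_1,B_2]\iota$. Then
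$$B_1p_1=q_{11}\iota,\quad B_1p_2=q_{12}\iota+p_3,\quad B_2p_1=q_{12}\iota-p_3,\quad B_2p_2=q_{22}\iota .$$
If $J\iota=0$, then $p_3\in\CC\iota$ by (\ref{comm}), and $n\le3$. So we may assume that $J\iota=1$.

Replacing $B_k$ by $B_k+c_k(IJ-\frac12)$ keeps $\ell=0$ and adds $c_k/2$ to $Jp_k$. Thus we may assume that $p_1,p_2\in K$. By (\ref{comm}), also $2Jp_3=\tr[B_1,B_2]=0$. Applying (\ref{comm}) to $p_1$ and $p_2$ gives
$$B_1p_3=q_{12}p_1-q_{11}p_2+\gamma_1\iota,\qquad B_2p_3=q_{22}p_1-q_{12}p_2+\gamma_2\iota$$
for some $\gamma_k\in\CC$. So $\iota,p_1,p_2,p_3$ span an invariant subspace. Hence they form a basis of $H$, and $n=4$. Applying (\ref{comm}) to $p_3$ gives $\gamma_1=\gamma_2=0$. If $q$ were degenerate, we could take $q_{12}=q_{22}=0$, and $p_2,p_3$ would span an invariant subspace of $K$. So we may take $q_{11}=q_{22}=0$ and $q_{12}=1$.

Put $\zeta=\sqrt{-1}$, $\sigma=1+\zeta\lambda$ and $\tau=1+\lambda$. Define $B_k(\lambda)=B_k^0+\lambda C_k$ by
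\begin{align*}
B_1(\lambda):&\quad\iota\mapsto\sigma p_1,\quad p_1\mapsto0,\quad p_2\mapsto\sigma\iota+\tau p_3,\quad p_3\mapsto\tau p_1,\\
B_2(\lambda):&\quad\iota\mapsto\tau p_2,\quad p_1\mapsto\tau\iota-\sigma p_3,\quad p_2\mapsto0,\quad p_3\mapsto-\sigma p_2 .
\end{align*}
The normal form found above is $(B_1^0,B_2^0)$. Undoing (\ref{subst}), we may assume that $\bx$ has $I=\iota$, $J=\iota^*$ and $B_k=B_k^0+c_kIJ$. One computes
$$[B_1(\lambda),B_2(\lambda)]=(\sigma^2+\tau^2)(p_3\otimes\iota^*-\iota\otimes p_3^*),$$
and $\sigma^2+\tau^2$ has degree one in $\lambda$. So $[C_1,C_2]=0$, and $[B_1,C_2]+[C_1,B_2]=-IQ-PJ$ for some $P$ and $Q$. Thus
$$\by_T=\langle C_1,C_2,P+T\iota,Q-T\iota^*\rangle$$
satisfies (P1) for every $T\in\CC$. We claim that it is a partner for large $T$.

Whenever $(\sigma,\tau)\ne(0,0)$, the vector $\iota$ generates $H$ under the two operators displayed above. These operators are symmetric for the bilinear form whose nonzero products are $(\iota,\iota)=(p_3,p_3)=(p_1,p_2)=1$. So $\ker\iota^*$ contains no nonzero subspace preserved by them. Both properties survive (\ref{subst}), so $\bx+\lambda\by_T$ is regular for all $\lambda\in\CC$. The case $(\sigma,\tau)=(\zeta,1)$ shows that $\by_T$ is regular for large $T$. This is (P3).

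The Hessian $\psi\mapsto-\Omega(\psi\bx,\psi\by_T)$ is affine in $T$. The coefficient of $T$ is the quadratic form $-2\,\iota^*\psi^2\iota$, whose radical is $\End K$. So it suffices to show that the Hessian is nondegenerate on $\End K$. There $\psi I=0$ and $J\psi=0$, and the Hessian equals
$$\tr([\psi,B_2^0][\psi,C_1])-\tr([\psi,B_1^0][\psi,C_2]).$$
In the basis $p_1,p_2,p_3$, this is $2(1-\zeta)$ times
\begin{multline*}
\bigl(\psi_{11}^2+\psi_{22}^2+\psi_{33}^2-\psi_{11}\psi_{33}-\psi_{22}\psi_{33}\bigr)+2\psi_{12}\psi_{21}\\
+\bigl(2\psi_{13}\psi_{31}+2\psi_{23}\psi_{32}-\psi_{31}\psi_{32}-\psi_{13}\psi_{23}\bigr).
\end{multline*}
The three summands are nondegenerate forms in disjoint sets of variables. This proves (P2).

Finally, $C_1^2=C_2^2=0$, so $(H,C_1,C_2)$ is the module $\CC[X,Y]/(X^2,Y^2)$. Deform it to $\CC[X,Y]/(X^2-\varepsilon X,Y^2)$, keeping the other components of $\by_T$ fixed, and apply Lemma \ref{perturb}.
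\end{proof}

\begin{proposition}\label{doubles}
If $a=b=1$ and $n$ is even, then every minimal datum has a triangular partner all of whose eigenvalues have multiplicity $2$.
\end{proposition}

\begin{proof}
We use induction on $n$, and let $n\ge2$. If $m=1$, then $\CC I$ is invariant by Lemma \ref{poles}, so $n=1$. Hence $m\ge2$. If $m=2$ and $n\ge4$, apply Lemma \ref{exceptional}. Otherwise take the block of Lemma \ref{size two}. Its compression is minimal, either by that lemma or because $\bar H=0$. We conclude by induction and Proposition \ref{glue}.
\end{proof}

\section{Extension of bundles of rank two}\label{two}

Let $V$ be a stable rank 2 bundle on $\Pi$ with $c_1(V)=-1$ and with $c_2(V)=n$ even. By the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}, we may choose coordinates so that $V|_L\simeq\calo_L\oplus\calo_L(-1)$. Let $\bx$ be given by Lemma \ref{minimal}, let $\by=\langle C_1,C_2,P,Q\rangle$ be given by Proposition \ref{doubles}, and let $E$, $\varphi$ and $F$ be as in Section \ref{high}.

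Since $\by$ is stable, $P$ is a cyclic vector for $(C_1,C_2)$. Its annihilator is the ideal of a subscheme $Z\subset\Pi'\setminus L$ consisting of $n/2$ points of length $2$. From (\ref{monad}) and (\ref{phi}), the image of $\varphi$ is exactly this ideal. We obtain exact sequences
$$0\to F\to E\to\cali_{Z/\Pi'}\to0,\qquad0\to\calo_{\Pi'}\to E|_{\Pi'}\to\cali_{Z/\Pi'}\to0 .$$
The sheaf $F$ is locally free outside $Z$, and $F|_\Pi\simeq V$ by (\ref{F}).

\begin{lemma}\label{H2}
$H^2(\inend F(-1))=0$.
\end{lemma}

\begin{proof}
A coherent sheaf which agrees with $\calo_{\Pi'}(k)$ outside a finite set maps to $\calo_{\Pi'}(k)$ with kernel and cokernel of finite length. So its $H^2$ vanishes when $k\ge-2$.

Let $\mathcal B\subset\inend(E|_{\Pi'})$ be the sheaf of endomorphisms preserving the subsheaf $\calo_{\Pi'}$, and let $\mathcal P\subset\inend E$ be its preimage:
$$0\to\inend E(-1)\to\mathcal P\to\mathcal B\to0 .$$
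Outside $Z$, the sheaf $\mathcal B$ is an iterated extension of three copies of $\calo_{\Pi'}$. Hence $H^2(\mathcal B(-1))=0$, and Lemma \ref{vanishing} gives $H^2(\mathcal P(-1))=0$.

Sections of $\mathcal P$ preserve $F$, so $\mathcal P\subset\inend F$. Outside $Z$, an endomorphism of $F$ is an endomorphism of $E$ with at most a simple pole along $\Pi'$, whose polar part maps the quotient $\calo_{\Pi'}$ of $E|_{\Pi'}$ to the subbundle $\calo_{\Pi'}$. Taking the polar part identifies $\inend F/\mathcal P$ with $\calo_{\Pi'}(1)$ there. The lemma follows.
\end{proof}

We now remove the singularities of $F$. The local model is the one appearing in the work of Li \cite{Li} and Chen \cite{Ch} on point bubbling. The device of passing from a reflexive sheaf to a subsheaf of finite colength which is a limit of vector bundles also occurs in \cite[Sections 6 and 7]{JMT}. Here we must in addition keep the restriction to $\Pi$ fixed.

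\begin{proposition}\label{smoothing}
There is a vector bundle on $\p3$ whose restriction to $\Pi$ is $F|_\Pi$.
\end{proposition}

\begin{proof}
At a point $p\in Z$, choose affine coordinates $y_1,y_2,y_3$ centered at $p$, with $\Pi'=\{y_1=0\}$ and $\cali_{Z/\Pi'}=(y_2,y_3^2)$. In a suitable local basis of $E$, the map $\varphi$ is $(y_2,y_3^2)$. So, near $p$, the sheaf $F$ is the sheaf of relations among $y_1,y_2,y_3^2$. By the Koszul complex, it is isomorphic to the cokernel of $(y_1,y_2,y_3^2)^t:\calo\to\calo^3$.

Let $\mathcal K$ be the middle cohomology of the following complex on $\mathbb A^3\times\mathbb A^1_t$:
$$\calo\xrightarrow{(y_1,\,y_2,\,y_3,\,t)^t}\calo^4\xrightarrow{(y_2,\,-y_1,\,t,\,-y_3)}\calo .$$
It is locally free of rank $2$ outside the origin. It is flat over $\mathbb A^1$, because the first map remains injective modulo $t$. For $t=0$, the kernel of the second map is generated by the third basis vector $e_3$ and by
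$$k_0=(y_1,y_2,0,0),\qquad k_1=(y_3,0,0,y_2),\qquad k_2=(0,y_3,0,-y_1),$$
with the single relation $y_1k_1+y_2k_2=y_3k_0$. The image of the first map is generated by $k_0+y_3e_3$. So the cohomology is generated by $k_1,k_2,e_3$, with the relation $y_1k_1+y_2k_2+y_3^2e_3=0$. Therefore $\mathcal K|_{t=0}\simeq F$ on a punctured Zariski neighborhood of $p$.

Cover $\p3$ by finitely many affine open sets $O_l$, so that each $p\in Z$ lies in exactly one of them. We take that set to be a small neighborhood of $p$, disjoint from $\Pi$ and from the other points of $Z$. On $O_l\times\mathbb A^1$, let $\mathcal K_l$ be the sheaf $\mathcal K$ if $O_l$ meets $Z$, and the constant family $F$ otherwise. Over the intersection of two distinct open sets, these sheaves are locally free and are identified with $F$ at $t=0$.

We construct, by induction on $N$, compatible gluing isomorphisms between the $\mathcal K_l$ modulo $t^N$, which satisfy the cocycle condition and are the identity along $\Pi$. Suppose that they are given modulo $t^N$. The intersections are affine, so the isomorphisms lift modulo $t^{N+1}$, remaining the identity along $\Pi$. The failure of the cocycle condition is $t^N$ times a \v Cech $2$-cocycle with values in $\inend F(-\Pi)$. By Lemma \ref{H2} it is a coboundary, so the lifts can be corrected.

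Grothendieck's existence theorem now gives a coherent sheaf $\mathcal F$ on $\p3\times\operatorname{Spec}\CC[[t]]$ whose restriction to $\Pi$ is the constant family $F|_\Pi$. At each closed point, its completed stalk is that of some $\mathcal K_l$. So $\mathcal F$ is locally free outside $Z\times\{0\}$. Its generic fibre is therefore a vector bundle over $\CC((t))$ which extends $F|_\Pi\otimes\CC((t))$. This bundle and its identification along $\Pi$ are defined over a finitely generated $\CC$-subalgebra of $\CC((t))$. Specializing to a closed point completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{rank 2}
A semistable rank $2$ vector bundle $V$ on $\p2$ extends to $\p3$ if and only if $c_1(V)c_2(V)$ is even.
\end{theorem}

\begin{proof}
The condition is necessary by Schwarzenberger's congruence. It is invariant under twisting, so we may assume that $c_1(V)$ is $0$ or $-1$. If $c_1(V)=0$, then $V$ is trivial on a general line by the Grauert--M\"ulich theorem, and Donaldson's theorem (F2) applies. If $c_1(V)=-1$, then $V$ is stable and $c_2(V)$ is even. The result then follows from (\ref{F}) and Proposition \ref{smoothing}.
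\end{proof}

An extension of a stable bundle is stable. So, for every even $n\ge2$, restriction to $\p2$ maps an open subset of the moduli space of stable rank 2 bundles on $\p3$ with $(c_1,c_2)=(-1,n)$ onto the whole of the corresponding moduli space on $\p2$.

\begin{remark}\label{unstable}
Theorem \ref{rank 2} fails without semistability. For $d\ge2$, let $V$ be the cokernel of
$$(x_1,x_2,z^{2d+2})^t:\calo(-d-2)\to\calo(-d-1)^2\oplus\calo(d).$$
Then $c_1(V)=0$, $c_2(V)=1-d^2$ and $h^0(V(-d-1))=0$. Suppose that $E$ extends $V$. By Bogomolov's inequality $E$ is unstable, so the largest integer $d'$ with $h^0(E(-d'))\ne0$ is positive. Restriction to $\p2$ gives $d'\le d$. A nonzero section of $E(-d')$ vanishes on a possibly empty curve of degree $1-d^2+d'^2$. This forces $d'=d$. The curve is then a line with canonical sheaf $\calo(-2d-4)$, which is absurd.
\end{remark}

\end{document}
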